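\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm,hmarginratio=1:1]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{oss}[defi]{Remark}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\II}{I\!I}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Entire quadratic differentials and recurrent curves]{Entire quadratic differentials on the complex plane and recurrent curves in the Einstein Universe}
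\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Tamburelli's homeomorphism between polynomial quadratic differentials and light-like polygons to all non-zero holomorphic quadratic differentials on the complex plane. We identify its image by an explicit Dirichlet integral on the space of chords of a curve, and derive optimal size conditions for a curve to belong to it. The main step is that every complete maximal surface in $\h^{2,n}$ is $7$-bi-Lipschitz to the space of chords of its boundary. We also remove the completeness assumption from Tamburelli's theorem on minimal Lagrangian maps between ideal polygons.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A basic problem about harmonic maps to the hyperbolic plane, and about the surfaces they come from, is to read their conformal data from their behaviour at infinity. It is well understood when the domain is $\C$ and the Hopf differential is a polynomial. The images are then ideal polygons (\cite{HTTW}), and Tamburelli (\cite{Tam}) proved that the moduli space of polynomial quadratic differentials of degree $d$ is homeomorphic to that of light-like polygons with $2d+4$ vertices in the Einstein Universe $\Ein^{1,1}$. Our main result, Theorem \ref{thm:C}, extends this homeomorphism to all non-zero entire differentials, with no condition on their growth or their zeros.

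We start from a question left open in \cite{Tam}: can a harmonic diffeomorphism $f$ from $\C$ onto an ideal polygon have a transcendental Hopf differential? By \cite{HTTW}, this could only happen if the metric $\|\partial f\|^{2}|dz|^{2}$ were incomplete.

\begin{bigthm}\label{thm:A}
Let $f$ be an orientation-preserving harmonic diffeomorphism from $\C$ onto a convex domain of $\h^{2}$. Then $\|\partial f\|^{2}|dz|^{2}$ is complete. In particular, if the image is an ideal polygon with $k$ vertices, the Hopf differential of $f$ is a polynomial of degree $k-2$.
\end{bigthm}

Transcendental differentials therefore require new objects at infinity. A non-zero entire differential determines a complete maximal surface in anti-de Sitter space $\h^{2,1}$ (\cite{WA}). Complete maximal surfaces in the pseudo-hyperbolic space $\h^{2,n}$ are in bijection with a class of achronal circles in $\Ein^{1,n}$ (\cite{LTW}, \cite{SST}), which we call admissible. The difficulty is thus to decide from the curve whether the surface is conformally the plane or the disc. Quasi-symmetric curves give the disc (\cite{BS}, \cite{LT}), and finite light-like polygons give the plane (\cite{Tam} for $n=1$, \cite{TW} for a component of the space of polygons when $n=2$, and \cite{Mor} in general). See also \cite{ATW} for harmonic maps with Hopf differential $Pe^{Q}dz^{2}$, and \cite{CR} for harmonic diffeomorphisms from $\C$ onto $\h^{2}$.

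We treat all admissible curves at once. If we send a point of such a curve $\Gamma$ to infinity, $\Gamma$ appears in Minkowski space as the graph of a $1$-Lipschitz map $h:\R\to\R^{n}$. The squared Lorentzian length of a chord is
\[
A(s,t)=(t-s)^{2}-|h(t)-h(s)|^{2}.
\]
With subscripts denoting partial derivatives, the \emph{chord surface} of $\Gamma$ is
\[
\Ch=\{(s,t)\ |\ s<t,\ A(s,t)>0\},\qquad g=\frac{A_{s}^{2}\,ds^{2}+A_{t}^{2}\,dt^{2}}{A^{2}}.
\]

\begin{bigthm}\label{thm:B}
Let $S\subset\h^{2,n}$ be a complete maximal surface, with induced metric $I$ and boundary at infinity $\Gamma$. There is a locally bi-Lipschitz homeomorphism $\Psi$ from $S$ to the chord surface of $\Gamma$ such that $\frac{1}{49}I\leq\Psi^{*}g\leq 36\,I$ almost everywhere.
\end{bigthm}

This is in the spirit of the comparison between the Blaschke and Hilbert metrics of a convex domain, due to Benoist and Hulin (\cite{BH}). We say that $\Gamma$ is \emph{recurrent} if, for every compact subset of $\Ch$, there are compactly supported Lipschitz functions $\varphi$, equal to $1$ on that subset, for which
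\begin{equation}\label{eq:Dir}
\Dir(\varphi)=\iint_{\Ch}\left(\left|\frac{A_{t}}{A_{s}}\right|\varphi_{s}^{2}+\left|\frac{A_{s}}{A_{t}}\right|\varphi_{t}^{2}\right)ds\,dt
\end{equation}
is arbitrarily small. This condition involves the curve alone.

\begin{bigthm}\label{thm:C}
The correspondence between polynomial quadratic differentials and light-like polygons extends to a homeomorphism between the moduli space of all non-zero holomorphic quadratic differentials on $\C$ and the moduli space of recurrent curves in $\Ein^{1,1}$. The homeomorphism and its inverse both lift to continuous maps between the spaces of differentials and of curves.
\end{bigthm}

Since a polygon is light-like away from a finite set, one may hope to recognise recurrent curves by the smallness of their space-like part. Our last result determines how far this is possible. Represent the points of $\Ein^{1,n}$ by null vectors in $S^{1}\times S^{n}\subset\R^{2,n+1}$. Let $N_{\Gamma}(r)$ be the largest number of points of $\Gamma$ such that $|\la\xi,\eta\ra|\geq e^{-r}$ for any two of them. For a finite polygon and large $r$, this is the number of edges.

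\begin{bigthm}\label{thm:D}
Let $\Gamma\subset\Ein^{1,n}$ be an admissible curve.
\begin{itemize}
\item[i)] If $\int_{1}^{\infty}\frac{dr}{rN_{\Gamma}(r)}=\infty$, then $\Gamma$ is recurrent. This is optimal: for every non-decreasing $M:[1,\infty)\to[1,\infty)$ with $\int_{1}^{\infty}\frac{dr}{rM(r)}<\infty$, some non-recurrent curve $\Gamma'\subset\Ein^{1,1}$ satisfies $N_{\Gamma'}(r)\leq M(r)$ for large $r$.
\item[ii)] If $\Gamma$ is recurrent, every probability measure $\mu$ on $\Gamma$ satisfies
\[
\iint\log\frac{1}{|\la\xi,\eta\ra|}\,d\mu(\xi)\,d\mu(\eta)=\infty.
\]
This is optimal: a compact subset of a space-like circle of $\Ein^{1,1}$ lies on a recurrent curve if and only if it has zero logarithmic capacity.
\item[iii)] For $a,b>0$, let $\Gamma_{a,b}\subset\Ein^{1,1}$ be the curve for which $h$ is the distance to the set $\{j^{a},-j^{b}\ |\ j=0,1,2,\dots\}$. Then $\Gamma_{a,b}$ is recurrent if and only if $a=b$.
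\end{itemize}
\end{bigthm}

The curves $\Gamma_{a,b}$ are infinite light-like polygons whose vertices accumulate at a single point. Since $\Gamma_{1,2}\subset\Gamma_{1,1}\cup\Gamma_{2,2}$, no notion of smallness that passes to subsets and finite unions can characterise recurrence. The mechanism behind these examples is the change of conformal type under an asymmetric welding, studied by Oikawa (\cite{Oik}).

\subsection*{Outline of the paper}
Sections \ref{sec:diff} and \ref{sec:curves} introduce the two moduli spaces. Theorem \ref{thm:B} is proved in Section \ref{sec:chord} and Theorem \ref{thm:C} in Section \ref{sec:main}. Section \ref{sec:size} contains the proof of Theorem \ref{thm:D}. Theorem \ref{thm:A}, which does not depend on the other three, is proved in Section \ref{sec:app}.

\section{Entire quadratic differentials}\label{sec:diff}

\subsection{The moduli space}
Let $\mathcal{Q}$ be the space of holomorphic quadratic differentials $q=q(z)dz^{2}$ on $\C$ that do not vanish identically, with the topology of locally uniform convergence. We give $\mathcal{MQ}=\mathcal{Q}/\Aut(\C)$ the quotient topology. This quotient is not Hausdorff, since the orbit of $z\,dz^{2}$ accumulates at $dz^{2}$. For this reason Theorem \ref{thm:C} includes a statement before passing to quotients.

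\subsection{The vortex equation}
The tensors $I=2e^{2u}|dz|^{2}$ and $\II=2\Re(q)$ are the fundamental forms of a maximal immersion in anti-de Sitter space exactly when
\begin{equation}\label{eq:vortex}
2u_{z\bar z}=e^{2u}-e^{-2u}|q|^{2}.
\end{equation}
The immersion is then determined by its frame at one point (see \cite[Section 3]{Tam}).

\begin{prop}[\cite{WA}, see also \cite{LM}]\label{prop:WA}
For every $q\in\mathcal{Q}$, Equation (\ref{eq:vortex}) has a unique solution on $\C$ for which $I$ is complete.
\end{prop}

We will also use the following standard local bound.

\begin{lemma}\label{lm:local}
If $u$ solves (\ref{eq:vortex}) on $\C$ and $|q|\leq M$ on $\{|z|\leq R\}$, then on this disc $e^{2u}(R^{2}-|z|^{2})^{2}\leq 2R^{2}+MR^{4}$.
\end{lemma}
\begin{proof}
At a point where the left-hand side attains its maximum $Y$, we have $u_{z\bar z}\leq R^{2}(R^{2}-|z|^{2})^{-2}$. Equation (\ref{eq:vortex}) gives $Y-M^{2}R^{8}/Y\leq 2R^{2}$, and the bound follows.
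\end{proof}

\section{Recurrent curves in the Einstein Universe}\label{sec:curves}

\subsection{Admissible curves}
Let $\la\cdot,\cdot\ra$ be the standard bilinear form of $\R^{2,n+1}$, with $n\geq1$. We set $\h^{2,n}=\{p\ |\ \la p,p\ra=-1\}$ and denote by $\Ein^{1,n}\cong S^{1}\times S^{n}$ the space of null rays. These are the double covers of the projective models. A \emph{space-like circle} is the boundary of a totally geodesic space-like plane.

\begin{defi}
An admissible curve is the graph in $\Ein^{1,n}$ of a $1$-Lipschitz map $\phi:S^{1}\to S^{n}$ whose image contains no pair of antipodal points.
\end{defi}

These are the lifts of the semi-positive loops of \cite{LTW}. We give their space the Hausdorff topology. For $n=1$ the two lifts of a loop differ by $-\mathrm{Id}\in\SO_{0}(2,2)$, so working in the double cover does not change the moduli spaces.

Two points $\xi=(\theta,\phi(\theta))$ and $\xi_{0}=(\theta_{0},\phi(\theta_{0}))$ of an admissible curve $\Gamma$ satisfy
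\[
\la\xi,\xi_{0}\ra=\cos d(\theta,\theta_{0})-\cos d(\phi(\theta),\phi(\theta_{0}))\leq0.
\]
If equality holds, then $d(\theta,\theta_{0})<\pi$ and $\phi$ is isometric on the shorter arc between $\theta$ and $\theta_{0}$. Hence $\{\xi\in\Gamma\ |\ \la\xi,\xi_{0}\ra<0\}$ is a non-empty open arc.

Fix $\xi_{0}\in\Gamma$ and a null vector $\eta_{0}$ with $\la\xi_{0},\eta_{0}\ra=-\frac12$. Identify $V=\{\xi_{0},\eta_{0}\}^{\perp}$ with $\R\times\R^{n}$, with quadratic form $s^{2}-|y|^{2}$. The \emph{Minkowski chart}
\[
Y\mapsto\widehat{Y}=\eta_{0}+Y+\la Y,Y\ra\xi_{0}
\]
identifies $V$ with the set of null rays on which $\la\cdot,\xi_{0}\ra<0$, and
\begin{equation}\label{eq:chart}
\la\widehat{Y},\xi_{0}\ra=-\tfrac12,\qquad\la\widehat{Y}_{1},\widehat{Y}_{2}\ra=-\tfrac12\la Y_{1}-Y_{2},Y_{1}-Y_{2}\ra.
\end{equation}
Thus $\Gamma\cap V$ is an open arc, closed in $V$, whose chords have non-negative square. It is therefore of the form $\gamma(s)=(s,h(s))$, with $h:\R\to\R^{n}$ a $1$-Lipschitz map.

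Conversely, for $n=1$, a $1$-Lipschitz graph that is not a light-like line closes up to an admissible curve. Indeed, the projectivised null cone is $\R\Pp^{1}\times\R\Pp^{1}$, with coordinates $s\pm y$ and $\xi_{0}=(\infty,\infty)$. Both coordinates are non-decreasing and non-constant along the graph. Each end converges either to $\xi_{0}$ or to a point that we join to $\xi_{0}$ by a light-like segment.

\subsection{The chord surface}
Let $\K=\{(s,y)\ |\ s\geq|y|\}\subset V$. A pair $s<t$ belongs to $\Ch$ when $\gamma(t)-\gamma(s)$ is in the interior of the cone $\K$. Almost everywhere we have $\gamma'\in\K$ and
\[
A_{t}=2\la\gamma'(t),\gamma(t)-\gamma(s)\ra,\qquad -A_{s}=2\la\gamma'(s),\gamma(t)-\gamma(s)\ra,
\]
so that
\begin{equation}\label{eq:elliptic}
2\big(t-s-|h(t)-h(s)|\big)\ \leq\ A_{t},\,-A_{s}\ \leq\ 4(t-s).
\end{equation}
Hence $g$ is a measurable Riemannian metric, comparable to the Euclidean one on compact subsets of $\Ch$, and (\ref{eq:Dir}) is its Dirichlet integral.

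\begin{lemma}\label{lm:sc}
The set $\Ch$ is connected and simply connected.
\end{lemma}
\begin{proof}
If $(s_{0},t_{0})\in\Ch$, then $\Ch$ contains the quadrant $\{s\leq s_{0},\,t\geq t_{0}\}$. The translations by $(-r,r)$, $r\geq0$, send $\Ch$ to itself and eventually move any compact set into this quadrant.
\end{proof}

We call a surface with a Dirichlet integral $\Dir$ \emph{parabolic} if, for each compact set, there are compactly supported Lipschitz functions equal to $1$ on it with $\Dir$ arbitrarily small. For an open simply connected Riemann surface, this means being biholomorphic to $\C$. The property is preserved by locally bi-Lipschitz homeomorphisms of bounded dilatation, which we simply call quasi-conformal. It holds whenever there is a proper locally Lipschitz function $G\geq0$ with $\Dir(\min\{G,T\})=O(T)$, as one sees by truncating $2-2G/T$ between $0$ and $1$.

\begin{defi}
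An admissible curve is recurrent if its chord surface is parabolic. We denote by $\mathcal{R}$ the space of recurrent curves in $\Ein^{1,1}$, and we set $\mathcal{MR}=\mathcal{R}/\SO_{0}(2,2)$.
\end{defi}

It will follow from Theorem \ref{thm:B} that recurrence does not depend on the chart.

\section{From maximal surfaces to chord surfaces}\label{sec:chord}

\subsection{Complete maximal surfaces}
Maximal surfaces are always space-like and connected. With $D$ the unit disc, we identify $D\times S^{n}$ with $\h^{2,n}$ by
\[
(z,e)\mapsto\left(\frac{2z}{1-|z|^{2}},\frac{1+|z|^{2}}{1-|z|^{2}}\,e\right).
\]
We rely on the following known results.

\begin{prop}\label{prop:known}
Let $S$ be a complete maximal surface immersed in $\h^{2,n}$.
\begin{itemize}
\item[i)] $S$ is the graph of a map $D\to S^{n}$, its boundary at infinity $\Gamma$ is an admissible curve, and $\la p,\xi\ra<0$ for all $p\in S$ and $\xi\in\Gamma$ (\cite[Section 3]{LTW}).
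\item[ii)] The map $S\mapsto\Gamma$ is a homeomorphism from the space of complete maximal surfaces, with smooth convergence on compact subsets of $D$, to the space of admissible curves (\cite[Theorem A]{LTW}, \cite[Theorem A]{SST}).
\item[iii)] The curvature of $S$ lies in $[-1,0]$ (the Gauss equation and \cite[Theorem 2]{Che}).
\end{itemize}
\end{prop}

For a vector $\xi$ representing a point of $\Gamma$, set $\ell_{\xi}(p)=-\la p,\xi\ra>0$ and write
\begin{equation}\label{eq:dec}
\frac{\xi}{\ell_{\xi}(p)}=p+v+w,
\end{equation}
with $v$ tangent and $w$ normal to $S$ at $p$. We denote by a dot, and by $|\cdot|$, the positive definite products and norms on the tangent and normal spaces. Then $\nabla\log\ell_{\xi}=-v$ and $|v|^{2}=1+|w|^{2}$. The next estimate is due to Labourie and Toulisse (\cite{LT}). We include a proof, since our constants depend on it.

\begin{lemma}\label{lm:grad}
We have $|w|\leq1$. Consequently, for $\xi,\eta\in\Gamma$,
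\[
1\leq|\nabla\log\ell_{\xi}|\leq\sqrt2\qquad\text{and}\qquad|\la\xi,\eta\ra|\leq4\,\ell_{\xi}\,\ell_{\eta}.
\]
\end{lemma}
\begin{proof}
Write $\xi=\ell p+\xi^{T}+\xi^{N}$. Differentiating this constant vector gives $\nabla\ell=-\xi^{T}$ and
\[
\nabla_{X}\xi^{T}\cdot Y=-\ell\,X\cdot Y-\xi^{N}\cdot\II(X,Y),\qquad\nabla_{X}\xi^{N}=-\II(X,\xi^{T}).
\]
By maximality and the Codazzi equation, $\Delta\ell=2\ell$ and $\Delta\xi^{N}=\sum_{i,j}(\xi^{N}\cdot\II_{ij})\II_{ij}$. Where $m=|\xi^{N}|$ is positive, let $\pm\lambda$, with $\lambda\geq0$, be the eigenvalues of $\II\cdot\xi^{N}/m$. Then $\Delta m\geq2\lambda^{2}m$ and $|\nabla m|=\lambda|\nabla\ell|$. Since $|w|=m/\ell$, we get
\[
|\nabla\log m|=\frac{\lambda}{|w|}|\nabla\log\ell|,\qquad\Delta\log|w|\geq2\lambda^{2}-2-|\nabla\log m|^{2}+|\nabla\log\ell|^{2}.
\]
The gradient estimate of Cheng and Yau (\cite{CY}), applied to the positive eigenfunction $\ell$, shows that $|v|$ and $|w|$ are bounded. Suppose that $\sup|w|>0$. The Omori--Yau principle (\cite{Yau}) gives a sequence of points along which $|w|\to\sup|w|$, $\nabla\log|w|\to0$ and $\limsup\Delta\log|w|\leq0$. As $|\nabla\log\ell|\geq1$, the first relation gives $\lambda\to\sup|w|$. The second then gives $\sup|w|\leq1$.

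Finally, if $v',w'$ are the components of $\eta$, then $-\la\xi,\eta\ra/(\ell_{\xi}\ell_{\eta})=1-v\cdot v'+w\cdot w'\leq4$.
\end{proof}

\subsection{The chord map}
Fix a Minkowski chart with $\xi_{0}\in\Gamma$. Every $p\in S$ can be written uniquely as
\[
p=\frac{1}{\rho}\Big(\eta_{0}+X+\big(\la X,X\ra+\rho^{2}\big)\xi_{0}\Big),\qquad X\in V,\ \rho>0,
\]
and then
\begin{equation}\label{eq:ell}
\ell_{\xi_{0}}(p)=\frac{1}{2\rho},\qquad-\la p,\widehat{Y}\ra=\frac{\rho^{2}+\la Y-X,Y-X\ra}{2\rho}.
\end{equation}
We associate to $p$ the two points where $\gamma$ crosses the hyperboloid of centre $X$ and radius $\rho$. Let $x$ be the first coordinate of $X$ and put $Q(r)=\la\gamma(r)-X,\gamma(r)-X\ra$.

\begin{lemma}
There are a unique $s<x$ and a unique $t>x$ with $Q(s)=Q(t)=\rho^{2}$. The pair $\Psi(p)=(s,t)$ lies in $\Ch$ and is a locally Lipschitz function of $p$.
\end{lemma}
\begin{proof}
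By compactness of $\Gamma$, for a Euclidean norm on $\R^{2,n+1}$ and positive constants depending on $p$,
\begin{equation}\label{eq:proper}
-\la p,\widehat{\gamma}(r)\ra\geq c\,\|\widehat{\gamma}(r)\|\geq c'|r|.
\end{equation}
Thus $Q(r)\to+\infty$ as $|r|\to\infty$, whereas $Q(x)\leq0$. This gives existence. If $r>x$ and $Q(r)>0$, then $\gamma(r)-X$ is in the interior of $\K$ and stays there as $r$ increases. From that point on, $Q'=2\la\gamma',\gamma-X\ra$ has a positive lower bound, locally uniformly in $r$ and $p$. Hence $t$ is unique and locally Lipschitz in $p$. The argument for $s$ is symmetric. Finally, $\gamma(t)-\gamma(s)$ is the sum of two vectors in the interior of $\K$.
\end{proof}

The vectors $U_{1}=(X-\gamma(s))/\rho$ and $U_{2}=(\gamma(t)-X)/\rho$ are unit vectors in $\K$. Writing $\la U_{1},U_{2}\ra=\cosh\delta$ and $a=1+\cosh\delta$, we have $A(s,t)=2a\rho^{2}$. Let $e_{i}=p+v_{i}+w_{i}$, for $i=0,1,2$, be the normalisations (\ref{eq:dec}) of $\xi_{0}$, $\widehat{\gamma}(s)$ and $\widehat{\gamma}(t)$. By (\ref{eq:ell}), $\ell_{\widehat\gamma(s)}(p)=\ell_{\widehat\gamma(t)}(p)=\rho$. So (\ref{eq:chart}) and Lemma \ref{lm:grad} give
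\begin{equation}\label{eq:gram}
\la e_{0},e_{1}\ra=\la e_{0},e_{2}\ra=-1,\qquad\la e_{1},e_{2}\ra=-a,\qquad2\leq a\leq4.
\end{equation}
The next lemma says that the level curves of $s$ and $t$ are uniformly transverse.

\begin{lemma}\label{lm:trans}
Let $Z_{i}=v_{0}+v_{i}$ for $i=1,2$. For every $Y\in T_{p}S$,
\[
\tfrac14|Y|^{2}\leq(Z_{1}\cdot Y)^{2}+(Z_{2}\cdot Y)^{2}\leq12|Y|^{2}.
\]
\end{lemma}
\begin{proof}
By (\ref{eq:gram}), $v_{0}\cdot v_{i}=w_{0}\cdot w_{i}$ for $i=1,2$. Hence $|Z_{i}|^{2}=2+|w_{0}+w_{i}|^{2}\leq6$, which gives the upper bound. By transposition, the lower bound amounts to
\[
|c_{1}Z_{1}+c_{2}Z_{2}|^{2}\geq\tfrac14(c_{1}^{2}+c_{2}^{2})\qquad\text{for all }c_{1},c_{2}\in\R.
\]
If $c_{1}c_{2}\geq0$, this follows by taking the product with $v_{0}$, because $|v_{0}|\geq1$ and
\[
Z_{i}\cdot v_{0}\geq1+|w_{0}|^{2}-|w_{0}|\geq\tfrac12|v_{0}|^{2}.
\]
If $c_{1}c_{2}<0$, consider $W=c_{1}(e_{0}+e_{1})+c_{2}(e_{0}+e_{2})$. Its tangential part is $c_{1}Z_{1}+c_{2}Z_{2}$, its component along $p$ is $2(c_{1}+c_{2})p$, and the normal space is negative definite. Therefore
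\begin{align*}
|c_{1}Z_{1}+c_{2}Z_{2}|^{2}&\geq\la W,W\ra+4(c_{1}+c_{2})^{2}\\
&=2c_{1}^{2}+2c_{2}^{2}+2(2-a)c_{1}c_{2}\geq2(c_{1}^{2}+c_{2}^{2}).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (\ref{eq:ell}), the equations defining $\Psi$ are
\begin{equation}\label{eq:system}
\log\big(2\la p,\xi_{0}\ra\la p,\widehat{Y}_{i}\ra\big)=0,\qquad i=1,2,
\end{equation}
with $Y_{1}=\gamma(s)$ and $Y_{2}=\gamma(t)$. The left-hand sides are smooth in $(p,Y_{1},Y_{2})$, and their gradients in $p$ are the independent vectors $-Z_{1}$ and $-Z_{2}$. So the system has a unique smooth local solution $p=P(Y_{1},Y_{2})$, and $(s,t)\mapsto P(\gamma(s),\gamma(t))$ is a Lipschitz local inverse of $\Psi$. Thus $\Psi$ is a locally bi-Lipschitz local homeomorphism.

In particular, for almost every $p$ the curve $\gamma$ is differentiable at $s$ and $t$. Differentiating (\ref{eq:system}) along $Y\in T_{p}S$ gives
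\[
\rho^{-1}\la\gamma'(t),U_{2}\ra\,dt(Y)=Z_{2}\cdot Y.
\]
On the other hand, $A_{t}/A=\la\gamma'(t),U_{1}+U_{2}\ra/(a\rho)$. Hence
\[
\frac{A_{t}}{A}\,dt(Y)=\kappa_{2}\,Z_{2}\cdot Y,\qquad\kappa_{2}=\frac{1}{1+\cosh\delta}\left(1+\frac{\la\gamma'(t),U_{1}\ra}{\la\gamma'(t),U_{2}\ra}\right).
\]
Since $\gamma'(t)\in\K$, computing in a frame where $U_{2}=(1,0)$ shows that the last quotient differs from $\cosh\delta$ by at most $\sinh\delta$. As $\cosh\delta\leq3$ by (\ref{eq:gram}), we obtain
\[
|\kappa_{2}-1|\leq\tanh(\delta/2)\leq1/\sqrt2.
\]
In the same way $(A_{s}/A)\,ds(Y)=\kappa_{1}Z_{1}\cdot Y$, with $|\kappa_{1}-1|\leq1/\sqrt2$. Lemma \ref{lm:trans} now gives the stated inequalities, because $\frac12(1-1/\sqrt2)>\frac17$ and $\sqrt{12}\,(1+1/\sqrt2)<6$.

It remains to see that $\Psi$ is bijective. By the lower bound on $\Psi^{*}g$, the local inverses of $\Psi$ are Lipschitz for the Euclidean metric of $\Ch$, with constants that are uniform over compact subsets of $\Ch$. A partial lift of a compact segment in $\Ch$ thus has finite length, and it extends because $S$ is complete. So $\Psi$ is a covering of $\Ch$, and a homeomorphism by Lemma \ref{lm:sc}.
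\end{proof}

\begin{cor}\label{cor:type}
A complete maximal surface in $\h^{2,n}$ is conformally equivalent to $\C$ if and only if its boundary at infinity is recurrent.
\end{cor}

\section{Proof of the main result}\label{sec:main}

In this section $n=1$. We orient graphs by their projection to $D$ and use future-directed normals. Fix $e\in S^{1}$ and let $o=(0,e)\in D\times S^{1}$.

For $q\in\mathcal{Q}$, Propositions \ref{prop:WA} and \ref{prop:known} provide a complete, orientation-preserving, conformal maximal embedding $\sigma_{q}:\C\to\h^{2,1}$ with $\II=2\Re(q)$, unique up to $\SO_{0}(2,2)$. We make it unique by asking that $\sigma_{q}(0)=o$, that the surface be tangent to $D\times\{e\}$ at $o$, and that $\partial_{x}\sigma_{q}(0)$ be a positive multiple of $\partial_{x}$. Its boundary $\tilde\alpha(q)$ is recurrent by Corollary \ref{cor:type}.

Conversely, let $\Gamma\in\mathcal{R}$, and view the induced metric $I$ of its maximal surface as a metric on $D$. By Corollary \ref{cor:type}, there is a unique biholomorphism $\zeta:(D,I)\to\C$ with $\zeta(0)=0$ and $\partial_{x}\zeta(0)=1$. In the coordinate $\zeta$ we have $\II=2\Re(\tilde\beta(\Gamma))$ for an entire differential $\tilde\beta(\Gamma)$. It is non-zero, since a totally geodesic space-like plane is not parabolic. We have defined two maps
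\[
\tilde\alpha:\mathcal{Q}\to\mathcal{R}\qquad\text{and}\qquad\tilde\beta:\mathcal{R}\to\mathcal{Q}.
\]

\begin{lemma}\label{lm:koebe}
Let $\Gamma_{j}\in\mathcal{R}$ converge to an admissible curve $\Gamma$, whose maximal surface $S$ has induced metric $I$. A subsequence of the corresponding maps $\zeta_{j}$ converges smoothly on compact sets to a holomorphic embedding $\zeta:(D,I)\to\C$. Along it, $\tilde\beta(\Gamma_{j})$ converges locally uniformly on $\zeta(D)$ to the quadratic differential of $S$ in the coordinate $\zeta$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:known}, the fundamental forms $I_{j}$ and $\II_{j}$ converge smoothly on compact sets to those of $S$. On each relatively compact disc of $D$ centred at $0$, choose isothermal coordinates for $I_{j}$ converging smoothly to an isothermal coordinate for $I$. In these coordinates the $\zeta_{j}$ are univalent functions. They vanish at the base point, and their derivatives there have a non-zero limit. Koebe's distortion theorem, Hurwitz's theorem and a diagonal argument give $\zeta$. The last assertion follows from the convergence of $\zeta_{j}$ and $\II_{j}$.
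\end{proof}

\begin{prop}\label{prop:beta}
The map $\tilde\beta$ is continuous.
\end{prop}
\begin{proof}
If the limit $\Gamma$ in Lemma \ref{lm:koebe} is recurrent, then $\zeta(D)$ is a parabolic simply connected domain, so it is the whole plane. Thus $\zeta$ is the normalised uniformisation of $S$, whatever the subsequence, and $\tilde\beta(\Gamma_{j})\to\tilde\beta(\Gamma)$.
\end{proof}

\begin{prop}\label{prop:alpha}
The map $\tilde\alpha$ is continuous.
\end{prop}
\begin{proof}
Let $q_{j}\to q$ in $\mathcal{Q}$ and $\Gamma_{j}=\tilde\alpha(q_{j})$. It suffices to find a subsequence of $\Gamma_{j}$ converging to $\tilde\alpha(q)$. At the point $o$, the bound $|w|\leq1$ of Lemma \ref{lm:grad} says that $\Gamma_{j}$ is the graph of a map with values within distance $\pi/4$ of $e$. So we may assume that $\Gamma_{j}$ converges to an admissible curve $\Gamma$, and that the conclusions of Lemma \ref{lm:koebe} hold.

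Let $\tau_{j}:\C\to D$ be the projection of $\sigma_{q_{j}}$. Our normalisations give numbers $c_{j}>0$ such that
\[
\zeta_{j}(\tau_{j}(z))=c_{j}z,\qquad q_{j}(z)=c_{j}^{2}\,\tilde\beta(\Gamma_{j})(c_{j}z).
\]
By Lemma \ref{lm:local}, the maps $\tau_{j}:\C\to(D,I_{j})$ are uniformly Lipschitz on each compact set. In particular $c_{j}$ is bounded, and we may assume $c_{j}\to c$. If $c$ were $0$, the second formula would give $q=0$. Hence $c>0$.

For fixed $z$, the $I_{j}$-distance from $0$ to $\tau_{j}(z)$ is bounded. Since $I$ is complete and $I_{j}\to I$ locally uniformly, the points $\tau_{j}(z)$ stay in a compact subset of $D$. Thus $cz\in\zeta(D)$ for every $z$, so $\zeta$ is onto. The map sending $z$ to the point of $S$ over $\zeta^{-1}(cz)$ is then a complete, normalised, conformal maximal embedding of $\C$ with differential $q$. It coincides with $\sigma_{q}$, and $\Gamma=\tilde\alpha(q)$.
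\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Changing $q$ by an automorphism of $\C$ changes $\sigma_{q}(\C)$ by an element of $\SO_{0}(2,2)$. Changing $\Gamma$ by such an element changes $\tilde\beta(\Gamma)$ by an automorphism of $\C$. By Propositions \ref{prop:beta} and \ref{prop:alpha}, we obtain continuous maps $\alpha:\mathcal{MQ}\to\mathcal{MR}$ and $\beta:\mathcal{MR}\to\mathcal{MQ}$. Uniqueness of the complete maximal surface with given boundary gives $\beta\circ\alpha=\mathrm{Id}$. Uniqueness in Proposition \ref{prop:WA} gives $\alpha\circ\beta=\mathrm{Id}$. On polynomials, $\alpha$ is by construction the map of \cite[Theorem C]{Tam}.
\end{proof}

\begin{oss}
Recurrent curves form a dense $G_{\delta}$ among admissible curves in $\Ein^{1,1}$. Indeed, light-like polygons are dense. Moreover, for each $m\geq2$, it is an open condition on $\Gamma$ that some compactly supported function on $(D,I)$, equal to $1$ on $\{|z|\leq1-1/m\}$, have Dirichlet integral less than $1/m$.
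\end{oss}

\section{The size of a recurrent curve}\label{sec:size}

Let $S\subset\h^{2,n}$ be the complete maximal surface bounded by $\Gamma$, and fix $p_{0}\in S$. The letter $C$ denotes constants that may change from line to line. For $\xi\in\Gamma\subset S^{1}\times S^{n}$, set $b_{\xi}=\log\ell_{\xi}$. Let $c_{\xi}:[0,\infty)\to S$ be the integral curve of $-\nabla b_{\xi}/|\nabla b_{\xi}|^{2}$ starting at $p_{0}$. By Lemma \ref{lm:grad}, $b_{\xi}$ is $\sqrt2$-Lipschitz, $c_{\xi}$ has speed at most $1$, and
\begin{equation}\label{eq:horo}
b_{\xi}(c_{\xi}(\tau))=b_{\xi}(p_{0})-\tau,\qquad b_{\xi}+b_{\eta}\geq\log\big(|\la\xi,\eta\ra|/4\big).
\end{equation}
The numbers $b_{\xi}(p_{0})$ are bounded independently of $\xi$.

\subsection{Area growth}
For a finite polygon, the number of edges governs the growth of the surface (\cite{Mor}). The following is the corresponding statement for an arbitrary curve.

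\begin{prop}\label{prop:area}
For all large $r$,
\[
C^{-1}r^{2}N_{\Gamma}(r/2)\leq\Area(B(p_{0},r))\leq C\,r^{2}N_{\Gamma}(16r).
\]
\end{prop}
\begin{proof}
Let $\xi_{i}$ be points realising $N_{\Gamma}(r/2)$. For large $r$, the ball of radius $r/8$ about $c_{\xi_{i}}(r/2)$ lies in $B(p_{0},r)\cap\{b_{\xi_{i}}<-0.3r\}$. By (\ref{eq:horo}) these balls are disjoint, and each has area at least $\pi r^{2}/64$ because the curvature is non-positive. This gives the lower bound.

For the upper bound, let $L=e^{3r}$. On $B(p_{0},r)$ we have $|\log\rho|\leq\sqrt2\,r+C$. If $p$ is in this ball and $\Psi(p)=(s,t)$, then $A(s,t)\geq4\rho^{2}$. Moreover, $\ell_{\widehat\gamma(s)}(p_{0})$ and $\ell_{\widehat\gamma(t)}(p_{0})$ are at most $\rho e^{\sqrt2r}$. By (\ref{eq:proper}) at $p_{0}$, for large $r$ the image of the ball lies in
\[
\Omega=\{-L\leq s<t\leq L,\ A\geq1/L\}.
\]
By Theorem \ref{thm:B}, it is enough to bound the $g$-area of $\Omega$.

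Set $t_{0}=-L$, and define $t_{i+1}>t_{i}$ by $A(t_{i},t_{i+1})=1/L$ for as long as such a point exists in $[-L,L]$. Let $t_{m}$ be the last point, and put $t_{m+1}=L$. Since $\|\widehat\gamma(t_{i})\|\leq CL^{2}$, the points of $\Gamma$ over $t_{0},\dots,t_{m}$ have pairwise products at least $C^{-1}L^{-5}$ in absolute value. Hence $m+1\leq N_{\Gamma}(16r)$ for large $r$.

For $Z\in\K$, the function $W\mapsto\la Z,W\ra/\la W,W\ra$ on the interior of $\K$ is non-increasing in each direction $Z'\in\K$. Indeed, its derivative has the sign of $\la Z,Z'\ra\la W,W\ra-2\la Z,W\ra\la Z',W\ra$, which is seen to be non-positive in a frame where $W$ is a multiple of $(1,0)$.

Now let $(s,t)\in\Omega$ with $t_{i}<t<t_{i+1}$. Then $s<t_{i}$, because $A(t_{i},t)<1/L$. Put
\[
W=\gamma(t)-\gamma(s),\qquad Y(t)=\gamma(t)-\gamma(t_{i})+\left(\tfrac{1}{4L^{2}},0\right).
\]
We have $t-s-|h(t)-h(s)|\geq A/(4L)\geq1/(4L^{2})$, so $2W-Y(t)\in\K$. The monotonicity above yields
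\[
\frac{A_{t}}{A}=4\,\frac{\la\gamma'(t),2W\ra}{\la2W,2W\ra}\leq2\,\frac{d}{dt}\log\la Y(t),Y(t)\ra.
\]
The right-hand side does not depend on $s$, and its integral over $(t_{i},t_{i+1})$ is at most $C\log L$. For fixed $t$, the integral of $|A_{s}|/A$ over the corresponding slice of $\Omega$ is at most $\log(4L^{3})$. So the area of $\Omega$ is at most $C(m+1)\log^{2}L$, as required.
\end{proof}

\subsection{Logarithmic energy}
The next proof adapts the method of random paths (see \cite[Chapter 2]{LP}) to the curves $c_{\xi}$.

\begin{prop}\label{prop:energy}
If $\Gamma$ carries a probability measure $\mu$ for which $\log|\la\xi,\eta\ra|$ is integrable with respect to $\mu\times\mu$, then $\Gamma$ is not recurrent.
\end{prop}
\begin{proof}
Let $m_{\xi}(p)$ be the time spent by $c_{\xi}$ in $B(p,1)$. As $b_{\xi}$ is $\sqrt2$-Lipschitz, $m_{\xi}\leq2\sqrt2$. If $B(c_{\xi}(\tau),1)$ contains a point $p$ with $m_{\eta}(p)>0$, then $b_{\xi}(p)+b_{\eta}(p)\leq C-\tau$. By (\ref{eq:horo}), this forces $\tau\leq C-\log|\la\xi,\eta\ra|$. Since unit balls have bounded area,
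\[
\int_{S}m_{\xi}m_{\eta}\leq C\big(1+\big|\log|\la\xi,\eta\ra|\big|\big).
\]
Therefore $m=\int m_{\xi}\,d\mu(\xi)$ belongs to $L^{2}(S)$.

Let $\varphi$ be smooth, compactly supported and equal to $1$ on $B(p_{0},1)$. Let $\bar\varphi(\tau)$ be the mean of $\varphi\circ\exp$ over the unit disc of the tangent plane at $c_{\xi}(\tau)$. Then $\bar\varphi(0)=1$, and $\bar\varphi(\tau)=0$ for large $\tau$. If we identify these tangent planes by parallel transport, the $\tau$-derivative of $\exp$ is a Jacobi field with $|J(0)|\leq1$ and $J'(0)=0$. Since the curvature lies in $[-1,0]$, this field has norm at most $\cosh1$, and $\exp$ is a diffeomorphism that does not decrease area. Hence
\[
|\bar\varphi'(\tau)|\leq C\int_{B(c_{\xi}(\tau),1)}|\nabla\varphi|.
\]
Integrating in $\tau$ and $\xi$ gives $1\leq C\int_{S}m|\nabla\varphi|\leq C\|m\|_{2}\|\nabla\varphi\|_{2}$. So $S$ is not parabolic, and Corollary \ref{cor:type} applies.
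\end{proof}

\begin{oss}
A recurrent curve is therefore light-like almost everywhere. Indeed, $A(s,t)^{1/2}\geq\int_{s}^{t}(1-|h'|^{2})^{1/2}$, so Lorentzian arclength has finite energy on each compact arc of a chart.
\end{oss}

\subsection{Cantor staircases}
From now on $n=1$. Given a non-empty closed set $F\subset\R$, we denote by $\Gamma_{F}$ the admissible curve with $h=\mathrm{dist}(\cdot,F)$.

Let $R_{0}=0$, $R_{k}\geq R_{k-1}+5$ and $l_{k}=e^{-R_{k}}$. Starting from $[0,1]$, replace each interval of level $k-1$ by the two subintervals of length $l_{k}$ at its ends. Let $F$ be the resulting Cantor set.

\begin{prop}\label{prop:cantor}
For large $k$ and $r\leq R_{k}$ we have $N_{\Gamma_{F}}(r)\leq2^{k+2}$. If moreover $\sum_{k\geq1}2^{-k}\log R_{k}<\infty$, then $\Gamma_{F}$ is not recurrent.
\end{prop}
\begin{proof}
Two points over the same interval of level $k$ have product at most $Cl_{k}^{2}<e^{-r}$ in absolute value. The rest of the curve consists of $2(2^{k}-1)+4$ light-like segments. This proves the first claim.

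Let $J=[a,b]$ have level $k\geq1$. If $s=a-u$ and $t=b+v$ with $0\leq u,v\leq l_{k-1}/4$, then $h(s)=u$ and $h(t)=v$. So $A=(l_{k}+2u)(l_{k}+2v)$ and
\[
g=\big(d\log(l_{k}+2u)\big)^{2}+\big(d\log(l_{k}+2v)\big)^{2}.
\]
Thus $Q_{J}=\{l_{k}/8\leq u,v\leq l_{k-1}/4\}$ is a flat square of side at most $R_{k}$. Its opposite corners $Q_{J}^{-}=\{u,v\leq l_{k}/4\}$ and $Q_{J}^{+}=\{u,v\geq l_{k-1}/8\}$ are squares of side comparable to $1$. Let $\varphi^{\pm}_{J}$ be the means of a Lipschitz function $\varphi$ over $Q_{J}^{\pm}$.

Join the two corners by a chain of $O(\log R_{k})$ squares along the diagonal, whose sizes first grow and then decrease geometrically. We can arrange that consecutive squares share a definite proportion of their areas, and that the chain has bounded overlap. The Poincar\'e and Cauchy--Schwarz inequalities then give
\begin{equation}\label{eq:square}
|\varphi_{J}^{-}-\varphi_{J}^{+}|^{2}\leq C\log R_{k}\;\Dir(\varphi|_{Q_{J}}).
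\end{equation}

Suppose now that $k\geq2$. Let $J^{*}$ be the interval of level $k-1$ containing $J$, and let $T_{J}$ be the smallest coordinate rectangle containing $Q_{J}^{+}$ and $Q_{J^{*}}^{-}$. Its Euclidean sides are comparable to $l_{k-1}$, and $l_{k-1}/4\leq t-s\leq3l_{k-1}/2$ on it. If $c\in F$ is the common endpoint of $J$ and $J^{*}$, then on $T_{J}$
\[
t-s-|h(t)-h(s)|\geq\min\{c-s,\,t-c\}\geq l_{k-1}/8.
\]
By (\ref{eq:elliptic}), $g$ is uniformly comparable to $(ds^{2}+dt^{2})/l_{k-1}^{2}$ on $T_{J}$, whence
\begin{equation}\label{eq:rect}
|\varphi_{J}^{+}-\varphi_{J^{*}}^{-}|^{2}\leq C\,\Dir(\varphi|_{T_{J}}).
\end{equation}

The squares $Q_{J}$ are pairwise disjoint, because $[s,t]\cap F=J\cap F$ on $Q_{J}$. A point of $T_{J}$ determines $k$, through $t-s$, and then $J^{*}$. So it lies in at most two rectangles. If $\Dir_{k}$ is the sum of $\Dir(\varphi|_{Q_{J}})+\Dir(\varphi|_{T_{J}})$ over the intervals of level $k$, it follows that $\sum_{k}\Dir_{k}\leq3\Dir(\varphi)$.

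Let $m_{k}$ be the average of the $2^{k}$ numbers $\varphi_{J}^{-}$ of level $k$. By (\ref{eq:square}) and (\ref{eq:rect}),
\[
|m_{k}-m_{k-1}|^{2}\leq C\,2^{-k}\log R_{k}\;\Dir_{k}.
\]
If $\varphi$ has compact support and equals $1$ on the two squares of level $1$, then $m_{1}=1$ and $m_{k}=0$ for large $k$. Summing and using Cauchy--Schwarz, we find $1\leq C\,\Dir(\varphi)\sum_{k}2^{-k}\log R_{k}$. Hence $\Ch$ is not parabolic.
\end{proof}

\subsection{Infinite polygons and welding}
Let $E\subsetneq\R$ be closed, possibly empty. For each component $J$ of $\R\setminus E$, let $\sigma_{J}:J\to\R$ be an increasing $C^{1}$ diffeomorphism. We assume that the functions $1/\sigma_{J}'$ are $\Lambda$-Lipschitz, with $\Lambda$ independent of $J$. Let $\Sigma$ be the surface obtained from $\{\Im z\geq0\}\setminus E$ by attaching a closed lower half-plane $H_{J}$ along each $J$, with $x\in J$ identified with $\sigma_{J}(x)\in\partial H_{J}$. Its Dirichlet integral is the sum of the Euclidean ones.

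\begin{prop}\label{prop:weld}
For $F=E\cup\bigcup_{J}\sigma_{J}^{-1}(\Z)$, the chord surface of $\Gamma_{F}$ is quasi-conformal to $\Sigma$.
\end{prop}
\begin{proof}
All bounds in this proof depend only on $\Lambda$. Call the intervals $\sigma_{J}^{-1}([j,j+1])$, $j\in\Z$, \emph{steps}. The function $\log(\sigma_{J}^{-1})'$ is $\Lambda$-Lipschitz, so the lengths of consecutive steps have ratio at most $e^{\Lambda}$. Let $\bar\sigma_{J}$ agree with $\sigma_{J}$ on $F\cap J$ and be affine on each step. The map $\sigma_{J}\circ\bar\sigma_{J}^{-1}$ is uniformly bi-Lipschitz, and it extends to $H_{J}$ by acting on the real part. We may therefore glue by $\bar\sigma_{J}$ instead of $\sigma_{J}$.

Define $T(s)=\bar\sigma_{J}^{-1}(\bar\sigma_{J}(s)+2)$ for $s\in J$, and $T(s)=s$ for $s\in E$. This is an increasing $e^{2\Lambda}$-Lipschitz homeomorphism of $\R$. We cut $\Ch$ along its graph.

Suppose first that $t>s$ and $t\geq T(s)$. Let $s'$ and $t'$ be the first and last points of $F$ in $[s,t]$. If $s\notin F$, the step following that of $s$ lies in $[s',t']$. If $t\notin F$, so does the step preceding that of $t$. Hence
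\[
t-s-|h(t)-h(s)|\geq t'-s'\geq\frac{t-s}{1+2e^{\Lambda}}.
\]
So $(s,t)\in\Ch$ and, by (\ref{eq:elliptic}), $|A_{t}/A_{s}|$ is bounded above and below. The shear $(s,t)\mapsto s+i(t-T(s))$ is thus a quasi-conformal map of this region onto $\{\Im z\geq0\}\setminus E$.

The rest of $\Ch$ is covered by the locally finite family of sets
\[
\Ch_{J}=\{(s,t)\in\Ch\ |\ s\in J,\ t\leq T(s)\}.
\]
On $\Ch_{J}$ we have $A=4P_{+}P_{-}$, where $P_{\pm}$ is the length of the part of $[s,t]$ on which $h'=\pm1$. Each of $A_{t}$ and $-A_{s}$ equals $4P_{-}$ or $4P_{+}$, according to the slope of $h$ at the corresponding endpoint. Since $\bar\sigma_{J}'$ varies by a bounded factor on $[s,t]$, the map $\bar\sigma_{J}\times\bar\sigma_{J}$ is uniformly quasi-conformal from $\Ch_{J}$ onto the region $\Ch_{0}=\{t-s\leq2\}$ of the chord surface of $\Gamma_{\Z}$.

It remains to map $\Ch_{0}$ quasi-conformally onto the closed lower half-plane, sending $(s,s+2)$ to $s$. For a chord of $\Gamma_{\Z}$, let $u$ and $v$ be the lengths of the parts of $[s,t]$ lying under the first and last edges it meets. For chords meeting two given consecutive edges only,
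\[
g=\frac{du^{2}}{u^{2}}+\frac{dv^{2}}{v^{2}},\qquad0<u,v\leq\tfrac12,
\]
which is a Euclidean quadrant. For chords meeting three given consecutive edges only, $g=(du^{2}+dv^{2})/(u+v)^{2}$, which in polar coordinates is bi-Lipschitz to a half-strip. The quotient of $\Ch_{0}$ by the translation $(1,1)$ is therefore a half-open annulus made of a compact part, two quadrants and two half-strips, with quadrants and half-strips alternating around the end. This end is bi-Lipschitz to that of a Euclidean cone of angle $\pi$. So the annulus is bi-Lipschitz to $\{|\zeta|\geq1\}$, by a map that we can take to be $e^{2\pi is}$ on the boundary. Lifting this map through $\frac{1}{2\pi i}\log\zeta$ completes the proof.
\end{proof}

\begin{prop}\label{prop:ab}
The curve $\Gamma_{a,b}$ is recurrent if and only if $a=b$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:weld} with $E=\emptyset$ and a smooth $\sigma$ such that $\sigma(0)=0$, $\sigma(x)=x^{1/a}$ for $x\geq1$, and $\sigma(x)=-|x|^{1/b}$ for $x\leq-1$. The type of such a welding is classical (compare \cite{Oik}), and we recall an argument.

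Let $z$ and $w$ be the coordinates of the two half-planes. Outside a compact set, the forms $d\log\log|z|$ and $d\log\log|w|$ define a closed square-integrable form $\omega$ on $\Sigma$. Indeed, their primitives differ by $\log a$ along one seam and by $\log b$ along the other. The period of $\omega$ around the end is $\pm\log(a/b)$.

If $a=b$, a primitive of $\omega$ gives a proper function with finite Dirichlet integral, so $\Sigma$ is parabolic. If $a\neq b$, every compactly supported $\varphi$ equal to $1$ on a large compact set satisfies
\[
|\log(a/b)|=\left|\int d\varphi\wedge\omega\right|\leq\|\omega\|_{2}\,\Dir(\varphi)^{1/2},
\]
so $\Sigma$ is not parabolic.
\end{proof}

\begin{prop}\label{prop:polar}
A compact subset $K$ of a space-like circle with zero logarithmic capacity lies on a recurrent curve.
\end{prop}
\begin{proof}
We may assume $K\neq\emptyset$. Choose a chart with $\xi_{0}\in K$ in which the circle is the $s$-axis, and let $E=K\setminus\{\xi_{0}\}$. Every curve $\Gamma_{F}$ as in Proposition \ref{prop:weld} contains $K$. So it suffices to choose the maps $\sigma_{J}$ in such a way that $\Sigma$ is parabolic.

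Identify the upper half-plane with the disc by a M\"obius map. By Evans' theorem (\cite[Section 5.5]{Ran}), there is a probability measure $\nu$ on $K$ whose potential
\[
G(\zeta)=\int\log\frac{2}{|\zeta-\eta|}\,d\nu(\eta)
\]
tends to $+\infty$ at every point of $K$. On the disc $G\geq0$, and Green's formula gives $\Dir(\min\{G,T\})=O(T)$. On each complementary arc of $K$, the second angular derivative of $G$ is positive. Back in the half-plane, we can therefore write $G=m_{J}+\psi^{2}$ on each $J$, where $m_{J}=\min_{J}G$ and $\psi:J\to\R$ is an increasing smooth diffeomorphism.

Choose $\epsilon_{J}>0$ with $\sum\epsilon_{J}<\infty$. Every positive continuous function on $\R$ has a positive, even, $1$-Lipschitz minorant. So there is a positive, even, $1$-Lipschitz function $k\leq1$ with
\[
k(\psi)\,\frac{|\psi''|}{(\psi')^{2}}\leq1,\qquad\int_{0}^{\infty}y^{2}k(y)\,dy\leq\epsilon_{J}.
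\]
Set $\Phi(y)=\int_{0}^{y}1/k$, $\chi=\Phi\circ\psi$ and $\sigma_{J}=\sinh\chi$. Then $1/\chi'=k(\psi)/\psi'$ is $2$-Lipschitz, and so $1/\sigma_{J}'=1/(\chi'\cosh\chi)$ is $3$-Lipschitz.

Since $\Phi$ is odd, $G$ extends radially to $H_{J}$: we put $G(w)=m_{J}+y^{2}$, where $|w|=\sinh\Phi(y)$. The Dirichlet integral of this extension is
\[
4\pi\int_{0}^{\infty}y^{2}k(y)\tanh\Phi(y)\,dy\leq4\pi\epsilon_{J}.
\]
For each $T$, only finitely many $J$ have $m_{J}\leq T$. So the extended function is proper on $\Sigma$, and it still satisfies $\Dir(\min\{G,T\})=O(T)$. Hence $\Sigma$ is parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
A complete surface with $\int^{\infty}r\,dr/\Area(B(p_{0},r))=\infty$ is parabolic (\cite[Section 7]{Gri}). With Proposition \ref{prop:area} and Corollary \ref{cor:type}, this gives the first part of i).

For the second part, it is enough to obtain $N_{\Gamma'}\leq8M$, since we can replace $M$ by $\max\{1,M/8\}$. For $k\geq1$, let $r_{k}=\inf\{r\geq1\ |\ M(r)\geq2^{k}\}$ and $R_{k}=r_{k}+5k$. Then
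\[
\sum_{k}2^{-k}\log r_{k}\leq\int_{1}^{\infty}\Big(\sum_{2^{k}>M(r)}2^{-k}\Big)\frac{dr}{r}\leq2\int_{1}^{\infty}\frac{dr}{rM(r)}<\infty.
\]
So $\sum_{k}2^{-k}\log R_{k}<\infty$, and the curve $\Gamma'=\Gamma_{F}$ of Proposition \ref{prop:cantor} is not recurrent. For large $k$ and $R_{k-1}<r\leq R_{k}$, it satisfies $N_{\Gamma'}(r)\leq2^{k+2}\leq8M(r)$.

On a space-like circle, $|\la\xi,\eta\ra|$ is comparable to the squared distance between $\xi$ and $\eta$. A compact subset of positive capacity thus carries a measure of finite energy, and ii) follows from Propositions \ref{prop:energy} and \ref{prop:polar}. Part iii) is Proposition \ref{prop:ab}.
\end{proof}

\section{Application to minimal Lagrangian maps}\label{sec:app}

We now return to the question of \cite{Tam}. We use the constant mean curvature surface in $\R^{2,1}$ associated to a harmonic map (\cite{AN}). We then project it to a space-like plane, much as the Lewy transformation is used in Nitsche's proof of Bernstein's theorem (\cite{Nit}).

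\begin{proof}[Proof of Theorem \ref{thm:A}]
View $\Omega=f(\C)$ in the hyperboloid $\h^{2}\subset\R^{2,1}$. Let $j$ and $J$ be the complex structures of $\C$ and $\h^{2}$, so that $J$ is the Lorentzian cross product with the position vector. Since $\Delta f$ is parallel to $f$, the $\R^{2,1}$-valued form $df-J\circ df\circ j=2\partial f$ is closed. A primitive $X$ is a conformal space-like immersion with tangent planes $f^{\perp}$. Its induced metric is a constant multiple of $\|\partial f\|^{2}|dz|^{2}$.

We regard $X$ as a function on $\Omega$. Then $dX=\mathrm{Id}-Jj'$, where $j'=df\circ j\circ df^{-1}$. Since $f$ preserves the orientation, $\la dX(Z),Z\ra\geq|Z|^{2}$ for every tangent vector $Z$. Let $a,b\in\Omega$, and let $c(\tau)$ be the unit speed geodesic from $a$ to $b$, which lies in $\Omega$. From $a=\cosh(\tau)c-\sinh(\tau)c'$ we get $\frac{d}{d\tau}\la X(c(\tau)),a\ra\leq-\sinh\tau$. Therefore
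\begin{equation}\label{eq:convex}
\la X(b)-X(a),a\ra\leq1-\cosh d(a,b).
\end{equation}

Suppose that the metric is incomplete, so that some divergent path has finite length. Its image in $\h^{2}$ has finite length too, and converges to a point $p\in\h^{2}$. Along the path $X$ also converges, and we may assume that its limit is $0$. Write $X=Y+\lambda p$ with $Y\in p^{\perp}\cong\R^{2}$.

The orthogonal projection from $a^{\perp}$ to $p^{\perp}$ has singular values $1$ and $\cosh d(a,p)$. So $Y\circ f$ is a local diffeomorphism with dilatation $\cosh d(f,p)$. It is injective: if $a\neq b$ and $X(b)-X(a)=\kappa p$, then (\ref{eq:convex}) gives $\kappa>0$, while exchanging $a$ and $b$ gives $\kappa<0$. Thus $Y\circ f$ is a diffeomorphism from $\C$ onto a simply connected domain $U\subset\R^{2}$. It tends to $0$ along a divergent path, so $0\in\partial U$.

Fix $a\in\Omega$ and put $d=d(a,p)$. Let $b$ tend to $p$ along the path, both in (\ref{eq:convex}) and in the inequality with $a$ and $b$ exchanged. We obtain $\la X(a),a\ra\geq\cosh d-1$ and $\lambda(a)\geq0$. Hence
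\[
\cosh d-1\leq\la Y(a),a\ra-\lambda(a)\cosh d\leq|Y(a)|\sinh d,
\]
that is, $|Y(a)|\geq\tanh(d/2)$. The dilatation of $Y\circ f$ is therefore bounded over $U'=U\cap\{|Y|<1/2\}$.

Choose a closed disc $B\subset U'$. Since $\C$ is parabolic, there are compactly supported functions on $U$, equal to $1$ on $B$, with arbitrarily small Dirichlet integral over $U'$. On the other hand, $U$ is simply connected and omits $0$, so every circle about $0$ that meets $B$ leaves $U$. Such a function, extended by zero, oscillates by at least $1$ on each of these circles. This bounds its Dirichlet integral over $U'$ from below, a contradiction.

The metric is thus complete. The last assertion follows from \cite[Theorem 1.1]{HTTW}: a complete harmonic diffeomorphism from $\C$ onto an ideal polygon with $k$ vertices has polynomial Hopf differential of degree $k-2$.
\end{proof}

In \cite[Theorem A]{Tam} the following bound is proved for complete $f$ and $f'$. By Theorem \ref{thm:A}, that hypothesis always holds.

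\begin{cor}
Let $P$ and $P'$ be ideal polygons with $k\geq3$ vertices. Up to isometries of $\h^{2}$, there are at most $k$ minimal Lagrangian maps of the form $f'\circ f^{-1}$, where $f:\C\to P$ and $f':\C\to P'$ are orientation-preserving harmonic diffeomorphisms with opposite Hopf differentials.
\end{cor}

\end{document}
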